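# A short proof that the h-principle fails for prelegendrians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández, del Pino and Zhou proved that the standard fat space $\mathbb C^{2n+1}$ contains infinitely many formally isotopic prelegendrian tori whose Legendrian lifts are pairwise non-isotopic. We give a short proof that uses only finite-dimensional Morse theory. A circle action turns any closed Legendrian in $\mathbb R^{4n+1}$ into a prelegendrian, and a single quintic polynomial supplies the examples. The proof also gives infinite families that are not tori.

## 1. Introduction

### Definitions

Let $n\ge1$ and $M=\mathbb C^n\times\mathbb C^n\times\mathbb C$, with coordinates $(x,y,z)$. The standard fat distribution is
$$\mathcal D=\ker\Theta,\qquad \Theta=dz+\sum_j y_j\,dx_j .$$
Its *contactisation* is the space of cooriented real hyperplanes containing $\mathcal D$. This is $\mathcal C=M\times S^1$ with the contact form $\alpha=\operatorname{Re}(e^{-i\theta}\Theta)$. The definitions of [FPZ] take the following form.

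Let $S$ be a closed connected $(2n+1)$-manifold. An immersion $f:S\to M$ is *prelegendrian* if $f^*\Theta:TS\to\mathbb C$ has real rank one everywhere. A *Legendrian lift* of $f$ is a map $(f,\theta):S\to\mathcal C$ that pulls $\alpha$ back to zero. This condition determines $\theta$ modulo $\pi$. So if $f$ has a lift, it has exactly two, exchanged by the contactomorphism $\sigma:\theta\mapsto\theta+\pi$. By homotopy lifting, a prelegendrian isotopy starting at such an $f$ lifts to a Legendrian isotopy.

A *formal prelegendrian embedding* is an embedding $f$ together with a homotopy of monomorphisms $A_\rho:TS\to TM$ over $f$, $\rho\in[0,1]$, such that $A_0=df$ and $A=A_1$ satisfies the following at every point.

> **(F)** For some $\theta$, the image of $\Theta\circ A$ is the line $ie^{i\theta}\mathbb R$, and $A^*\operatorname{Re}(e^{-i\theta}d\Theta)$ vanishes on $\ker(\Theta\circ A)$.

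The differential of a prelegendrian immersion satisfies (F): pull back $d\alpha$ by a local lift and restrict to $\ker f^*\Theta$. Thus a prelegendrian embedding is a formal one, with $A_\rho\equiv df$. A *formal isotopy* is a path of formal prelegendrian embeddings.

### The result

**Theorem.** *Let $n\geq 1$, let $W\subset\mathbb R^{2n}$ be a compact connected domain with smooth boundary, and let $K$ be the double of $W$. There are infinitely many prelegendrian embeddings $S^1\times K\to(\mathbb C^{2n+1},\mathcal D)$, all admitting Legendrian lifts, such that:*

1. *they are all formally isotopic;*
2. *no lift of one is Legendrian isotopic in $\mathcal C$ to a lift of another, even as unparametrised submanifolds.*

*In particular, they are pairwise not prelegendrian isotopic.*

By iterating $S^j\times\mathbb R\cong\mathbb R^{j+1}\setminus 0$, every product of spheres $N$ embeds as a two-sided hypersurface in Euclidean space. So we may take $W=N\times D^j$ with $j=2n-\dim N\ge1$, and then $K=N\times S^j$. The choice $W=T^{2n-1}\times[0,1]$ gives $S^1\times K=T^{2n+1}$.

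### Previous work and what is new

The torus case is the main theorem of Fernández, del Pino and Zhou [FPZ, Theorem 1.9], and theirs is the only earlier proof I know. It characterises prelegendrian fronts through co-real submanifolds, constructs a co-real torus, and spins Legendrian knots along it. The formal isotopies come from prelegendrian Reidemeister moves and a pushing operation. The lifts are distinguished by the Legendrian contact homology computations of Ekholm, Etnyre and Sullivan [EES], followed by a covering argument.

The proof below uses different examples and needs none of those results. It has three new steps.

* A one-line formula turns any closed Legendrian in $\mathbb R^{4n+1}$ into a prelegendrian (§2).
* The generating family $\xi(\xi^2-1)^2-c(x)\xi$ gives all the examples, and linear interpolation in $c$ gives explicit formal isotopies (§3).
* The only computation of an invariant is a count of connected components of a sublevel set (§4).

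The extension beyond tori is also new. On the products $T^{n+1}\times S^{j_0}\times\dots\times S^{j_k}$, [FPZ, §11.3] obtains exotic pairs and leaves open the formal equivalence needed for infinite families. The theorem gives infinite families on all these manifolds, and on others such as $S^1\times S^{2n}$. The other results of [FPZ], on stabilisation and on other ambient fat manifolds, are not treated here.

Several ideas are borrowed. The lift to $\mathcal C$, and the fact that $\mathcal C$ is a jet space, are from [FPZ]. Using a vanishing Euler characteristic to separate sheets during a formal isotopy goes back to [E, EES] and is also used in [FPZ]. The invariant is generating family homology [T, FR, ST], which was applied to products and spun Legendrians in [SS]. Its invariance rests on Chekanov's persistence theorem [Che, Cha]. In §5 we prove the version we need, so that the argument relies only on the textbook facts listed there.

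## 2. Rotating a Legendrian

Introduce global coordinates $(\theta,x,v,p,u)$ on $\mathcal C$, with $p\in\mathbb C^n$ and $u,v\in\mathbb R$, by
$$y=-e^{i\theta}\bar p,\qquad z=e^{i\theta}(u+iv).$$
Then
$$e^{-i\theta}\Theta=\Big(du-v\,d\theta-\operatorname{Re}\sum\bar p_j\,dx_j\Big)+i\Big(dv+u\,d\theta-\operatorname{Im}\sum\bar p_j\,dx_j\Big).\tag{1}$$
Identify $\mathbb C^n=\mathbb R^{2n}$. The real part of (1) reads $\alpha=du-v\,d\theta-p\cdot dx$, where the dot is the Euclidean product. Hence
$$\mathcal C=J^1(S^1\times\mathbb R^{2n}).$$

Let $k=(x,p,u):K\to J^1\mathbb R^{2n}$ be a smooth map with $u>0$. Define its *rotation* by
$$\hat k:S^1\times K\to M,\qquad \hat k=\big(x,\,-e^{i\theta}\bar p,\,e^{i\theta}u\big).$$

**Lemma 1.** *If $k$ is an immersion or an embedding, so is $\hat k$. If $k$ is a Legendrian immersion, then $\hat k$ is prelegendrian, and $(\theta,x,0,p,u)$ is a Legendrian lift of it.*

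*Proof.* The map $(\theta,x,p,u)\mapsto(x,-e^{i\theta}\bar p,e^{i\theta}u)$ is a diffeomorphism from $S^1\times\{u>0\}$ onto $\{z\ne0\}$, because $(u,\theta)$ are polar coordinates for $z$. This proves the first claim.

If $k$ is Legendrian, put $v=0$ in (1). The real part pulls back to zero. The imaginary part is nowhere zero, since its value on $\partial_\theta$ is $u>0$. ∎

Any closed Legendrian can be translated into $\{u>0\}$, so this condition is no restriction.

## 3. The examples and their formal isotopy

### A quintic

Let $h(\xi)=\xi(\xi^2-1)^2$. Its derivative $h'=(\xi^2-1)(5\xi^2-1)$ has critical values $-4/5$ and $1$, and
$$h'(\xi)=a\iff 5\xi^2=3\pm\sqrt{4+5a}.\tag{2}$$
On the square $\Delta=[-2,-\frac12]\times[\frac12,2]$ consider the slope
$$\ell(\xi,\xi')=\frac{h(\xi')-h(\xi)}{\xi'-\xi}.$$
There $h(\xi)\le0\le h(\xi')$, so $\ell\ge0$, with equality only at $(-1,1)$.

Fix $\eta\in(0,4/5)$ so small that the following hold.

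* **(A)** $\ell>\eta$ on $\partial\Delta$.
* **(B)** For each $a\in\{-1,-\eta,\eta,2\}$, distinct critical points of $h(\xi)-a\xi$ have distinct critical values.

To check (B), note that for $a=-1$ there are no critical points. For $a=2$ there are two, and the function is strictly monotone between them. For small $a\ne0$ there are four, near $\pm1$ and $\pm1/\sqrt5$. Their values are $\mp a+O(a^2)$ and $\pm h(1/\sqrt5)+O(a)$, which are distinct.

### The functions $c_s$

Fix a collar $\partial W\times[0,3]$ on the outside of $W$, with coordinate $r$ vanishing on $\partial W$. Choose a smooth function $c_0:\mathbb R^{2n}\to[-1,2]$ such that:

* $c_0=2$ on $W$, and $c_0=-1$ beyond the collar;
* on the collar, $c_0$ depends only on $r$, with negative derivative on $(0,1)\cup(2,3)$;
* $c_0=-\eta$ on the *plateau* $\partial W\times[1,2]$.

For an integer $s\ge1$, cut $[1,2]$ into $s$ closed intervals $I_1,\dots,I_s$. Obtain a smooth function $c_s$ by replacing $c_0$ over each $I_j$ with a bump, depending only on $r$, that rises from $-\eta$ to $\eta$ and returns to $-\eta$ with no other critical values. For every $s\ge0$, the critical values of $c_s$ lie in $\{-1,-\eta,\eta,2\}$.

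Fix $s$. For $t\in[0,1]$ put $c=(1-t)c_0+tc_s$ and
$$\Sigma_t=\{(x,\xi)\in\mathbb R^{2n}\times\mathbb R: h'(\xi)=c(x)\}.$$
On the plateau $|c|\le\eta$, and elsewhere $c=c_0$. So $-4/5$ and $1$ are regular values of $c$. Therefore $\Sigma_t$ is a compact regular level set of $h'-c$, and it moves by a smooth isotopy as $t$ varies.

Over $W$, the manifold $\Sigma_0$ consists of two copies of $W$. Over the collar it is $\partial W\times\gamma$, where $\gamma=\{(r,\xi):h'(\xi)=c_0(r)\}$. By (2), $\gamma$ is a single arc. Starting at $r=0$, it runs out to the level $c_0=-4/5$, back to $c_0=1$, where $\xi$ changes sign, out to $c_0=-4/5$ again, and back to $r=0$. Hence $\Sigma_0\cong K$. Fix this identification and carry it along the isotopy $\Sigma_t$.

### The embeddings

The closed manifold $\partial W$ has odd dimension, so it has a nowhere vanishing vector field. Multiplying by a cutoff in $r$ gives a vector field $V$ on $\mathbb R^{2n}$ that is supported in the collar, tangent to the levels of $r$, and nowhere zero on the plateau. In particular $V\perp\nabla c$.

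For $\varepsilon\in\mathbb R$ define $k_{t,\varepsilon}:\Sigma_t\to J^1\mathbb R^{2n}$ by
$$k_{t,\varepsilon}(x,\xi)=\Big(x,\ -\xi\,\big(\nabla c(x)+\varepsilon V(x)\big),\ h(\xi)-c(x)\xi+3\Big).\tag{3}$$
By (2), $\xi^2\le2$ on $\Sigma_t$. Hence $|h-c\xi|=|\xi|\,|(\xi^2-1)^2-c|\le2\sqrt2<3$, and the last coordinate in (3) is positive.

**Lemma 2.** *The map $k_{t,\varepsilon}$ is always an immersion. It is Legendrian if $\varepsilon=0$. It is an embedding if $\varepsilon\ne0$ or $t\in\{0,1\}$.*

*Proof.* Put $Z=\nabla c+\varepsilon V$. By orthogonality, $Z$ vanishes only where both $\nabla c$ and $\varepsilon V$ do.

A vector in the kernel of $dk_{t,\varepsilon}$ is a multiple of $\partial_\xi$, and $\partial_\xi$ is tangent to $\Sigma_t$ only where $h''(\xi)=0$. At such points $c\in\{-4/5,1\}$, so $\nabla c\neq0$ and $\partial_\xi p=-Z\ne0$. Thus $k_{t,\varepsilon}$ is an immersion.

On $\Sigma_t$ we have $du=(h'-c)\,d\xi-\xi\,dc=-\xi\,dc$. This equals $p\cdot dx$ when $\varepsilon=0$.

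Suppose that $(x,\xi)\ne(x,\xi')$ have the same image. Then $Z(x)=0$, and $\xi,\xi'$ are critical points of $h(\xi)-c(x)\xi$ with the same value. If $t\in\{0,1\}$, then $c(x)$ is a critical value of $c_0$ or $c_s$. If $\varepsilon\ne0$, then $x$ is off the plateau, so $c(x)$ is a critical value of $c_0$. Both cases contradict (B). ∎

Define
$$\Lambda_0=\hat k_{0,0},\qquad \Lambda_s=\hat k_{1,0}.$$
By Lemmas 1 and 2, these are prelegendrian embeddings of $S^1\times K$. The embedding $\Lambda_0$ does not depend on $s$.

**Lemma 3.** *Each $\Lambda_s$ is formally isotopic to $\Lambda_0$.*

*Proof.* For $t,\rho\in[0,1]$, let $f_{t,\rho}$ be the rotation of $k_{t,\varepsilon}$ with $\varepsilon=(1-\rho)\,t(1-t)$. By Lemmas 1 and 2, every $f_{t,\rho}$ is an immersion, $f_{t,0}$ is an embedding, and $f_{t,1}$ is prelegendrian. Also $f_{0,\rho}=\Lambda_0$ and $f_{1,\rho}=\Lambda_s$ for all $\rho$.

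The coframe $\tau=(dx,dy,\Theta)$ trivialises $TM$. Let $A_{t,\rho}$ be the monomorphism over $f_{t,0}$ defined by
$$\tau\circ A_{t,\rho}=\tau\circ df_{t,\rho}.$$
Then $A_{t,0}=df_{t,0}$. Since $d\Theta=\sum dy_j\wedge dx_j$, condition (F) depends only on $\tau\circ A$. It holds for $df_{t,1}$, so it holds for $A_{t,1}$. Hence $t\mapsto(f_{t,0},A_{t,\rho})$ is the required formal isotopy. ∎

## 4. Distinguishing the lifts

Give $J^1\mathbb R^m$ coordinates $(q,p,u)$ and the contact form $du-p\cdot dq$. Let $F(q,\xi)$ be a smooth function on $\mathbb R^m\times\mathbb R^d$ such that $0$ is a regular value of $\partial_\xi F$. Then $(q,\xi)\mapsto(q,\partial_qF,F)$ is a Legendrian immersion of $\{\partial_\xi F=0\}$. We say that $F$ *generates* $L$ if this map is an embedding with image $L$. We call $F$ *tame* if every sequence $(q,\xi)$ along which $\partial_\xi F\to0$ is bounded. In that case $L$ is compact.

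A *Reeb chord* of $L$ is a pair of distinct points of $L$ with the same $(q,p)$. Its length is the absolute difference of their $u$-coordinates. The critical points of the *difference function*
$$\delta(q,\xi,\xi')=F(q,\xi')-F(q,\xi)$$
correspond to ordered pairs of points of $L$ with the same $(q,p)$. So the critical points with negative value correspond bijectively to Reeb chords, and the value is minus the length.

For compact $L$, the lengths lie in a compact subset of $(0,\infty)$, because $L$ is embedded and nowhere tangent to $\partial_u$. Choose $a<b<0$ such that all negative critical values of $\delta$ lie in $(a,b)$. Write $\delta^a=\{\delta<a\}$ and, for tame $F$, set
$$\beta(F)=\dim H_*(\delta^b,\delta^a;\mathbb Z/2).$$

Let $\mu(L)$ be the least number of Reeb chords of a Legendrian that is isotopic to $L$ and *chord generic*, meaning that its $(q,p)$-projection has only transverse double points. By general position, $\mu(L)$ is finite for compact $L$. By definition it is an isotopy invariant.

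**Proposition 4.** *If $F$ is tame and generates $L$, then $\beta(F)\le\mu(L)$.*

This is the standard Morse inequality for generating families. It is proved in §5.

Put $m=2n+1$ and embed $S^1\times\mathbb R^{2n}$ as an open subset of $\mathbb R^m$ using polar coordinates. This makes *the whole of* $\mathcal C$ an open contact submanifold of $J^1\mathbb R^m$.

Regard $c_s$ as a function on $S^1\times\mathbb R^{2n}$ independent of $\theta$. It equals $-1$ outside a compact set, so it extends by $-1$ to $\mathbb R^m$. By (3), the lift $L_s$ of $\Lambda_s$ given by Lemma 1 is generated by
$$F_s(q,\xi)=h(\xi)-c_s(q)\,\xi+3 .$$
This function is tame, since $\partial_\xi F_s=h'-c_s\ge1/5$ outside a compact set.

**Lemma 5.** $\beta(F_s)\ge s$.

*Proof.* The compact sets
$$B_j=(S^1\times\partial W\times I_j)\times\Delta\subset\mathbb R^m\times\mathbb R^2,\qquad j=1,\dots,s,$$
have disjoint interiors. On them $\xi'>\xi$ and
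$$\delta=(\xi'-\xi)\big(\ell(\xi,\xi')-c_s(q)\big).$$
At a point of $\partial B_j$, either $c_s=-\eta<0\le\ell$, or $c_s\le\eta<\ell$ by (A). So $\delta>0$ on $\partial B_j$. On the other hand, $\delta=-2\eta$ where $c_s=\eta$ and $(\xi,\xi')=(-1,1)$.

The minimum of $\delta$ on $B_j$ is therefore a negative critical value, and so it lies in $(a,b)$. The component of $\delta^b$ through a minimum point stays in the interior of $B_j$ and misses $\delta^a$. Thus at least $s$ components of $\delta^b$ miss $\delta^a$, and $\dim H_0(\delta^b,\delta^a;\mathbb Z/2)\ge s$. ∎

**Proof of the Theorem.** By Proposition 4 and Lemma 5,
$$s\le\mu(L_s)<\infty .$$
So the $L_s$ represent infinitely many unparametrised Legendrian isotopy classes in $J^1\mathbb R^m$, and hence in its open subset $\mathcal C$. The involution $\sigma$ acts on the isotopy classes in $\mathcal C$ with orbits of size at most two. Choose an infinite set of indices $s$ for which the classes of $L_s$ lie in distinct orbits. The corresponding $\Lambda_s$ satisfy assertion 2, and they satisfy assertion 1 by Lemma 3. ∎

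## 5. Proof of Proposition 4

We use three textbook facts.

* An isotopy of closed Legendrian submanifolds extends to a compactly supported contact isotopy [G, Theorem 2.6.2].
* A closed Legendrian in $J^1\mathbb R^m$ becomes chord generic after a small Legendrian isotopy. This is the general position statement used above; see [EES].
* Let $\delta$ be a smooth function on Euclidean space such that every sequence along which $d\delta\to0$ is bounded, and let $a<b$ be regular values. If $[a,b]$ contains no critical value, then $\delta^a\subset\delta^b$ is a homotopy equivalence. If the critical points with values in $[a,b]$ are nondegenerate, their number is at least $\dim H_*(\delta^b,\delta^a;\mathbb Z/2)$. These are the deformation lemma and the Morse inequality under the Palais–Smale condition [P].

The difference function of a tame $F$ satisfies this hypothesis, since $-\partial_\xi F(q,\xi)$ and $\partial_\xi F(q,\xi')$ are among its partial derivatives. In particular, $\beta(F)$ does not depend on the choice of $a$ and $b$.

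At a critical point of $\delta$, the kernel of the Hessian consists of pairs of tangent vectors to $L$, one at each of the two points, with the same $(q,p)$-projection. So if $L$ is chord generic, the critical points with negative value are nondegenerate, and $L$ has at least $\beta(F)$ chords. It remains to prove the following.

**Claim.** *Let $\phi_t$, $t\in[0,1]$, be a compactly supported contact isotopy with $\phi_0=\mathrm{id}$. If a tame $F$ generates $L$, then $\phi_1(L)$ has a tame generating function with the same $\beta$.*

By subdividing the time interval, we may assume that every $\phi_t$ is $C^1$-close to the identity. The closeness needed below does not depend on $F$.

**Step 1: a composition formula** (compare [Cha, Che]). Put $w=u-p\cdot q$, so that the contact form is $dw+q\cdot dp$. Write $\phi_t=(Q,P,U)$. The map $(q,p,w)\mapsto(Q,p,w)$ is compactly supported and $C^1$-close to the identity, hence a diffeomorphism. We may therefore write
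$$U=G_t(Q,p,w),\qquad q=\kappa_t(Q,p,w),$$
with $\partial_Q\kappa_t$ invertible. The fact that $\phi_t$ is contact says that
$$dG_t=P\cdot dQ+\lambda_t\,(dw+\kappa_t\cdot dp)$$
for a positive function $\lambda_t$. For $t=0$, and for all $t$ outside a fixed compact set, we have $G_t=w+p\cdot Q$, $\kappa_t=Q$ and $\lambda_t=1$.

Define a function with base variable $Q$ and fibre variables $(\xi,q,p)$ by
$$\Phi_t(Q;\xi,q,p)=G_t\big(Q,\ p,\ F(q,\xi)-p\cdot q\big).$$
Its fibre derivative is
$$(\partial_\xi,\partial_q,\partial_p)\Phi_t=\lambda_t\,\big(\partial_\xi F,\ \ \partial_qF-p,\ \ \kappa_t-q\big).\tag{4}$$
Set the three entries in parentheses equal to zero, in turn. The first equation cuts out a copy of $L$ transversally in the variables $(q,\xi)$. The second determines $p$, and the third determines $Q$, each with invertible derivative in that variable. So $0$ is a regular value of (4). At a solution,
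$$(Q,\partial_Q\Phi_t,\Phi_t)=(Q,P,U)=\phi_t(q,\partial_qF,F).$$
Hence $\Phi_t$ generates $\phi_t(L)$.

Suppose that (4) tends to zero along a sequence. Since $\lambda_t$ is bounded away from zero, the first entry shows that $(q,\xi)$ is bounded. The second then bounds $p$. The third bounds $Q$, because $\kappa_t-Q$ is bounded. So $\Phi_t$ is tame.

**Step 2: $\beta(\Phi_t)$ is constant.** Let $\delta_t$ be the difference function of $\Phi_t$. The chord lengths of all the $\phi_t(L)$ lie in one compact subset of $(0,\infty)$. So we can choose $a<b<0$ and $e>0$ with $b+3e<0$ such that, for every $t$, all negative critical values of $\delta_t$ lie in $(a+3e,b)$.

Since $\partial_tG_t$ is uniformly bounded, $\sup|\delta_t-\delta_{t'}|<e$ when $t'$ is near $t$. The pairs $X_t^j=(\delta_t^{\,b+je},\delta_t^{\,a+je})$ then satisfy
$$X_t^0\subset X_{t'}^1\subset X_t^2\subset X_{t'}^3 .$$
By the deformation lemma, the composite of any two consecutive inclusions is a homology isomorphism. The middle inclusion is therefore both injective and surjective on homology. Hence $\beta(\Phi_t)=\beta(\Phi_{t'})$.

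**Step 3: $\beta(\Phi_0)=\beta(F)$.** We have $\Phi_0=F(q,\xi)+p\cdot(Q-q)$. By Hadamard's lemma,
$$F(q',\xi')=F(q,\xi')+R\cdot(q'-q)$$
for a smooth function $R(q,q',\xi')$. Therefore
$$\delta_0=\delta(q,\xi,\xi')+Y\cdot Y',\qquad Y=(q'-q,\ Q-q),\quad Y'=(R-p',\ p'-p),$$
where $\delta$ is the difference function of $F$. The variables $(q,\xi,\xi',Y,Y')$ are global coordinates.

Let $E$ be the domain of $\delta$. For any level $a$, forgetting $Y'$ maps the open set $\delta_0^a$ onto
$$(\delta^a\times\mathbb R^{2m})\ \cup\ \big(E\times(\mathbb R^{2m}\setminus0)\big)$$
with convex fibres. This map is a homotopy equivalence: a partition of unity gives a section, onto which the fibres contract linearly. Apply this at the levels $a$ and $b$. Excision and the Künneth formula then give, with $\mathbb Z/2$ coefficients,
$$H_*(\delta_0^b,\delta_0^a)\cong H_*\big((\delta^b,\delta^a)\times(\mathbb R^{2m},\mathbb R^{2m}\setminus0)\big)\cong H_{*-2m}(\delta^b,\delta^a).$$

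So $\beta(\Phi_1)=\beta(\Phi_0)=\beta(F)$. This proves the Claim and Proposition 4. ∎
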